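\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inter}{int}
\newenvironment{proof}{\noindent{\bf Proof}\quad}{\hfill$\square$\par\medskip}

\begin{document}

\title{Time-optimal reconstruction of a Riemannian manifold via
arrival times of electromagnetic waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the Maxwell system
\begin{align*}
& e_t=\curl h,\quad h_t=-\curl e && \text{in } \Omega\times(0,2T)\\
& e|_{t=0}=h|_{t=0}=0 && \text{in } \Omega\\
& e_\theta=f && \text{on } \partial\Omega\times(0,2T)
\end{align*}
on a compact oriented Riemannian $3$-manifold with boundary, and its
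response operator $R^{2T}:f\mapsto-\nu\wedge h$. Belishev and Demchenko
(2011) showed that, for every $T>0$, this operator determines the layer
$\Omega^T$ of thickness $T$ along the boundary up to isometry.

We give a short proof of their theorem. A single inequality involving
$R^{2T}$ characterizes the boundary records of all free waves. The arrival
time of a record is the distance to a compact set, truncated at $T$. The
points of $\Omega^T$ are the limits of arrival times that are maximal among
those with the same minimum. The proof uses no operator model, no wave caps,
and no sewing along the cut locus. It also shows that the quadratic form of
$R^{2T}$ is needed only up to two-sided estimates.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

\subsection{Maxwell system}
Throughout the paper, $(\Omega,g)$ is a compact oriented $C^\infty$
Riemannian manifold of dimension $3$ with boundary $\Gamma$. We write $\nu$
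for the outward unit normal, $\wedge$ for the vector product, and $a_\theta$
for the part of a vector $a$ tangent to $\Gamma$. All fields are real. Fix
$T>0$. A {\it control} is a smooth tangent field $f$ with compact support in
$\Gamma\times(0,2T)$. It generates the solution $\{e^f,h^f\}$ of
\begin{align}
\label{M1}& e_t=\curl h,\quad h_t=-\curl e
  && \text{in } \Omega\times(0,2T)\\
\label{M2}& e|_{t=0}=h|_{t=0}=0 && \text{in } \Omega\\
\label{M3}& e_\theta=f && \text{on } \Gamma\times(0,2T).
\end{align}
The boundary measurements are represented by the {\it response operator}
$$R^{2T}f:=-\nu\wedge h^f|_{\Gamma\times(0,2T)}.$$

Let $d$ be the distance measured along curves in $\Omega$, and put
$$\tau(x):=d(x,\Gamma),\qquad \Omega^T:=\{x\in\Omega\,|\,\tau(x)<T\}.$$
Waves travel with unit speed, so $R^{2T}$ depends on the layer $\Omega^T$
alone\footnote{In \cite{BD}, $R^{2T}$ is defined by an `extended' problem in
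the domain $x\in\Omega^T$, $0<t<2T-\tau(x)$. The restriction of
$\{e^f,h^f\}$ solves that problem, so the operator is the same.}, and this
layer is the most one can hope to recover.

\subsection{Main result}
The following theorem is due to Belishev and Demchenko \cite{BD}. The case
of small $T$ was settled earlier in \cite{BIPS}.

\begin{theorem}\label{main}
For every $T>0$, the Riemannian manifold $(\Omega^T,g)$ is determined by
$R^{2T}$ up to isometry. That is, if two manifolds with a common boundary
$\Gamma$ have the same operator $R^{2T}$, then there is a diffeomorphism
$\Omega_1^T\to\Omega_2^T$ that is the identity on $\Gamma$ and carries $g_1$
to $g_2$.
\end{theorem}

Our aim is a simpler proof. The known arguments localize {\it controlled}
waves inside the manifold. We work instead with {\it free} waves, whose
initial data can be placed wherever we like. The Riesz representation
theorem shows that $R^{2T}$ determines the set of their boundary records. We
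cannot tell which wave produced a given record, but this does not matter:
the unlabeled collection of arrival times already determines the manifold.
As in \cite{BD}, the proof yields a procedure that builds an isometric copy
$(\widetilde\Omega^T,\widetilde g)$ of $(\Omega^T,g)$.

\subsection{Comments}
\begin{itemize}
\item Besides textbook material and the solvability of the forward problem
for smooth data, we quote one result. It is the {\it local}
Holmgren--John--Tataru uniqueness theorem \cite{Tat,EINT}, stated as
Proposition \ref{HJT}, on which \cite{BD} also rests. Its global form is
known (see \cite{KKL,ET}), but we include a proof.

\item The proof in \cite{BD} closes the control operator, takes its polar
decomposition, and forms wave caps from reachable subspaces. Harmonic
continuation and a lemma on shrinking caps then give three tests. These
recover the cut locus, the metric off the cut locus, and the rule for sewing
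along it. None of these steps occurs below. The later $C^*$-algebraic
approach gives the topology of $\Omega^T$ \cite{BD12}, or treats
$T>{\rm diam}\,\Omega$ \cite{BD14}. Kurylev, Lassas and Somersalo \cite{KLS}
recover the whole manifold from sufficiently long observations by testing
intersections and differences of domains of influence.

\item Several ingredients are borrowed. Formula (\ref{Blago}) is the
Blagoveshchenskii identity of the boundary control method, in the form found
for the Maxwell system by Belishev and Glasman \cite{BG}. Lemma
\ref{records} is an instance of the duality between control and observation
\cite{DR}. Lemma \ref{arrival} is a dual form of the description of
reachable sets in \cite{BG,BD12}. Representing a manifold by boundary
distance functions is Kurylev's idea \cite{Kur,KKL}, and Lemmas \ref{smooth}
and \ref{copy} adapt his argument to truncated distances.

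\item Three works on the scalar wave equation are close in spirit. In
\cite{KKLO}, distances are obtained as arrival times of waves that have first
been focused at a point by boundary controls. Oksanen \cite{Oks} finds the
boundary distance functions as the maximal elements of a certain
semilattice, under a geometric condition that holds on simple manifolds. In
Lemma \ref{maximal} we compare only functions with the same minimum, and
then no condition is needed. Lassas and Oksanen \cite{LO} use boundedness of
waves in place of their exact norms; compare Corollary \ref{equiv}. What we
believe to be new is the passage from the response operator to the distance
functions through the set of all records.
\end{itemize}

\section{Geometry}

\subsection{Manifold $\Omega$}
We regard $\Omega$ as a closed domain in an oriented compact Riemannian
manifold $N$ without boundary, for instance the double of $\Omega$ with a
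smooth extension of $g$. We write $\inter\Omega:=\Omega\setminus\Gamma$. For
an open set $M\subset N$, the distance along curves in $M$ is denoted by
$d_M$. The distance to the empty set, or between different components, is
$+\infty$.

Recall that a shortest curve from $x\in\inter\Omega$ to $\Gamma$ is a
geodesic that meets $\Gamma$ only at its end, and does so orthogonally. In
particular, {\it a point $x\in\Omega$ is determined by $\tau(x)$ and any one
of its nearest boundary points}.

\begin{lemma}\label{smooth}
Let $\gamma\in\Gamma$ be a boundary point nearest to $x\in\inter\Omega$.
Then $d$ is smooth near $(x,\gamma)$ in $\Omega\times\Gamma$. For every
small neighborhood $\sigma\subset\Gamma$ of $\gamma$, the gradients
$\nabla_xd(x,\gamma')$, $\gamma'\in\sigma$, are unit vectors and cover a
nonempty open part of the unit sphere in $T_x\Omega$.
\end{lemma}

\begin{proof}
Prolong the shortest geodesic $l$ from $x$ to $\gamma$ by a small length
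$\varepsilon$. Its new end $p$ lies outside $\Omega$, and
$d_N(p,\Gamma)=\varepsilon$. Every curve from $x$ to $p$ crosses $\Gamma$,
so its length is at least $\tau(x)+\varepsilon$. Thus $l$ minimizes in $N$
beyond $\gamma$. Consequently, points $x',\gamma'$ near $x,\gamma$ are joined
in $N$ by a unique shortest geodesic, which depends smoothly on them, and all
geodesic segments close to $l$ arise in this way.

Since $l$ meets $\Gamma$ only at its end, and transversally, these geodesics
stay in $\Omega$ when $\gamma'\in\Gamma$. Hence
$d(x',\gamma')=d_N(x',\gamma')$ is smooth. By transversality again, a
geodesic leaving $x$ with a unit velocity $v$ close to that of $l$ reaches a
point $\gamma'\in\sigma$ at a time close to $\tau(x)$. For this point,
$\nabla_xd(x,\gamma')=-v$.
\end{proof}

\subsection{Distance functions}
For a compact set $K\subset\Omega$, possibly empty, define $r_K\in C(\Gamma)$
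by
$$r_K(\gamma):=\min\{d(\gamma,K),\,T\},$$
and write $r_x$ for $r_{\{x\}}$. If $x\in\Omega^T$, then
$\min r_x=\tau(x)$. Moreover,
\begin{equation}\label{order}
\tau(x)=\tau(x')<T\quad\text{and}\quad r_x\le r_{x'}
\qquad\text{imply}\qquad x=x',
\end{equation}
because a boundary point nearest to $x'$ is then also nearest to $x$. In
particular, $x\mapsto r_x$ is a bijection of $\Omega^T$ onto the set
$$\widetilde\Omega^T:=\{r_x\,|\,x\in\Omega^T\}\subset C(\Gamma).$$

Call a family ${\cal A}\subset C(\Gamma)$ {\it rich} if all its members have
the form $r_K$, and every nonempty open subset of $\Omega$ contains a compact
$K\ne\emptyset$ with $r_K\in{\cal A}$. Let $\overline{\cal A}$ be the uniform
closure of ${\cal A}$, and put
$${\cal A}^s:=\{a\in\overline{\cal A}\,|\,\min a=s\}.$$

\begin{lemma}\label{maximal}
If ${\cal A}$ is rich and $0\le s<T$, then the maximal elements of
${\cal A}^s$ for the pointwise order are exactly the functions $r_x$ with
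$\tau(x)=s$.
\end{lemma}

\begin{proof}
These functions belong to ${\cal A}^s$, since $|r_K-r_x|\le\varepsilon$
whenever $K\neq\emptyset$ lies within distance $\varepsilon$ of $x$. By
(\ref{order}), no two of them are comparable. It remains to show that every
$a=\lim r_{K_n}\in{\cal A}^s$ lies below one of them. For large $n$ we have
$\min r_{K_n}<T$. Take a point $x_n\in K_n$ nearest to $\Gamma$. Then
$r_{K_n}\le r_{x_n}$ and $\tau(x_n)=\min r_{K_n}\to s$. Any limit point $x$
of the sequence $x_n$ satisfies $a\le r_x$ and $\tau(x)=s$.
\end{proof}

\subsection{Manifold $(\widetilde\Omega^T,\widetilde g)$}
Transfer the topology, the smooth structure, and the metric from $\Omega^T$
to $\widetilde\Omega^T$ by the bijection $x\mapsto r_x$. Denote the
transferred metric by $\widetilde g$.

\begin{lemma}\label{copy}
These three structures are determined by the subset $\widetilde\Omega^T$ of
$C(\Gamma)$ and the smooth structure of $\Gamma$.
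\end{lemma}

\begin{proof}
{\it Topology.} The map $x\mapsto r_x$ is continuous and injective, hence a
topological embedding of each compact set $\{\tau\le s\}$, $s<T$, in
$C(\Gamma)$. Since $\tau(x)=\min r_x$ depends continuously on $r_x$, it is an
embedding of all of $\Omega^T$. So the topology is that of $C(\Gamma)$.

{\it Smooth structure.} For $x$ near $\Gamma$, the minimum point and the
minimum value of $r_x$ are the semigeodesic coordinates of $x$. This gives
the smooth structure at boundary points. Now fix $x\in\Omega^T\setminus\Gamma$
and a minimum point $\gamma$ of $r_x$. Consider the evaluations
$\rho_{\gamma'}:a\mapsto a(\gamma')$ on $\widetilde\Omega^T$. For
$(x',\gamma')$ near $(x,\gamma)$ we have
$\rho_{\gamma'}(r_{x'})=d(x',\gamma')$, because $d(x,\gamma)<T$. By Lemma
\ref{smooth}, these evaluations are smooth near $r_x$, and every neighborhood
of $\gamma$ provides three of them with independent differentials. Hence a
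function is smooth near $r_x$ if and only if, for every neighborhood $\sigma$
of $\gamma$, it can be written near $r_x$ as a smooth function of
$\rho_{\gamma_1},\rho_{\gamma_2},\rho_{\gamma_3}$ for some
$\gamma_j\in\sigma$.

{\it Metric.} At the same point $r_x$, in any chart,
\begin{equation}\label{eik}
\widetilde g^{\,jk}\,\partial_j\rho_{\gamma'}\,\partial_k\rho_{\gamma'}=1
\qquad\text{for all $\gamma'$ sufficiently close to $\gamma$}.
\end{equation}
By Lemma \ref{smooth}, two quadratic forms with this property agree on an
open cone, so they coincide. Thus (\ref{eik}) determines $\widetilde g$ at
all interior points, and continuity determines it on the boundary.
\end{proof}

\subsection{Plan}
By Lemmas \ref{maximal} and \ref{copy}, any rich family determines
$(\Omega^T,g)$ up to isometry. It remains to extract one such family from
$R^{2T}$. As in \cite{BD}, we regard the $L_2$ product of tangent fields on
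$\Gamma$ as given. The last paragraph of the paper shows that it, too, can
be found from $R^{2T}$.

\section{Dynamics}

\subsection{Vector analysis}
Let $(\cdot\,,\cdot)$ and $\|\cdot\|$ be the product and the norm in the
space $\vec L_2(\Omega)$ of vector fields. For smooth fields, Green's formula
reads
\begin{equation}\label{Green}
(\curl a,b)-(a,\curl b)=\int_\Gamma(\nu\wedge a)\cdot b .
\end{equation}
Hence any two smooth solutions $\{e,h\}$ and $\{E,H\}$ of the Maxwell
equations (\ref{M1}) satisfy
\begin{equation}\label{flux}
\frac{d}{dt}\big[(e,E)+(h,H)\big]
=\int_\Gamma\big[(\nu\wedge H)\cdot e+(\nu\wedge h)\cdot E\big].
\end{equation}
The vector Laplacian is $\Delta:=\nabla\dv-\curl\curl$. A divergence-free
component $w$ of a solution of (\ref{M1}) satisfies $w_{tt}=\Delta w$.

\subsection{Controls and free waves}
\noindent{\bf Convention}\quad From now on, time is shifted so that
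(\ref{M1})--(\ref{M3}) is posed on $(-T,T)$, with zero data at $t=-T$. We
write $R$ for $R^{2T}$ and put
$\langle f,f'\rangle:=\int_{-T}^T\int_\Gamma f\cdot f'$. The space of
controls that are {\it odd} in $t$ is denoted by ${\cal M}$.
\medskip

For every control $f$, the solution $\{e^f,h^f\}$ is smooth. It propagates
with unit speed\footnote{The weight $(b_f-t)_+$ vanishes on $\supp f$, and
$|\nabla b_f|\le1$. So the time derivative of
$\int_\Omega(b_f-t)_+(|e|^2+|h|^2)$ equals
$\int_{\{b_f>t\}}[2\nabla b_f\cdot(e\wedge h)-|e|^2-|h|^2]\le0$, which gives
(\ref{speed}).}:
\begin{equation}\label{speed}
e^f=h^f=0\quad\text{for}\quad
t<b_f(x):=\min_{(\gamma',t')\in\supp f}\big[t'+d(x,\gamma')\big].
\end{equation}

A {\it free wave} is a smooth solution $\{E,H\}$ of the Maxwell equations in
$\Omega\times[-T,T]$ such that $E_\theta=0$ on $\Gamma$, $E$ is even in $t$,
and $H$ is odd in $t$. Each field $y\in C_0^\infty(\inter\Omega)$ is the
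value $E(0)$ of a free wave. Indeed, the problem with $E_\theta=0$ and the
Cauchy data $\{y,0\}$ at $t=0$ has a unique smooth solution, and the parities
follow from uniqueness. By (\ref{flux}), the energy $\|E\|^2+\|H\|^2$ of a
free wave is constant.

Let $f\in{\cal M}$, and let $\{E,H\}$ be a free wave. Integrate (\ref{flux})
with $\{e,h\}=\{e^f,h^f\}$ over $(-T,0)$. Since $H(0)=0$ and
$(\nu\wedge H)\cdot f$ is even in $t$, we get
\begin{equation}\label{dual}
2\,(e^f(0),E(0))=\langle\nu\wedge H,f\rangle .
\end{equation}
As $f$ is odd, the pair $E(t)=e^f(t)+e^f(-t)$, $H(t)=h^f(t)-h^f(-t)$ is
itself a free wave. For this pair, (\ref{dual}) becomes
\begin{equation}\label{Blago}
\|e^f(0)\|^2=-\tfrac12\,\langle Rf,f\rangle,\qquad f\in{\cal M}.
\end{equation}

\subsection{Unique continuation}
In local coordinates, $w_{tt}=\Delta w$ is a system with the scalar principal
part $\partial_t^2-g^{jk}\partial_j\partial_k$ and smooth coefficients
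independent of $t$. Tataru's theorem \cite{Tat} was extended to such systems
by Eller, Isakov, Nakamura and Tataru \cite{EINT} (see also
\cite[Section 2.3]{KOP}). We need it for timelike surfaces.

\begin{proposition}\label{HJT}
Let $w$ be a smooth solution of $w_{tt}=\Delta w$ in a neighborhood of a
point $P\in N\times{\mathbb R}$. Let $\varphi$ be a smooth function there,
with $|\varphi_t|<|\nabla\varphi|$ at $P$. If $w$ vanishes on
$\{\varphi<\varphi(P)\}$, then $P\notin\supp w$.
\end{proposition}

\begin{lemma}\label{cone}
Let $U\subset M\subset N$ be open sets and $p\in U$. Suppose that a square
integrable field $w$ satisfies $w_{tt}=\Delta w$ in $M\times(-\xi,\xi)$ and
vanishes in $U\times(-\xi,\xi)$. Then $w$ vanishes in the double cone
$|t|+d_M(x,p)<\xi$.
\end{lemma}

\begin{proof}
Mollifying in $t$ preserves the hypotheses, with a slightly smaller $\xi$,
and makes $w$ smooth by the ellipticity of $\Delta$. So we may assume that
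$w$ is smooth.

Suppose that $(x_1,t_1)\in\supp w$ lies in the cone. For some
$\varepsilon>0$, a curve of length less than $\xi-|t_1|-\varepsilon$ joins
$p$ to $x_1$ in $M$. Take a smooth proper function $\beta:M\to[0,\infty)$
that vanishes near this curve. The metric $g':=g+({\rm d}\beta)^2$ on $M$ is
complete; let $d'$ be its distance. The function
$$\Phi(x,t):=\sqrt{t^2+\varepsilon^2}+d'(p,x)$$
is less than $\xi$ at $(x_1,t_1)$, and the sets $\{\Phi\le c\}$ with $c<\xi$
are compact in $M\times(-\xi,\xi)$. So $\Phi$ attains its minimum over
$\supp w$ at some point $P=(x_0,t_0)$, and $x_0\ne p$.

We now use Calabi's trick \cite{Cal}. On a $g'$-shortest geodesic from $p$ to
$x_0$, take a point $q\ne x_0$ close to $x_0$. The function
$$\varphi(x,t):=\sqrt{t^2+\varepsilon^2}+d'(p,q)+d'(q,x)$$
is smooth near $P$, and $\varphi\ge\Phi$ with equality at $P$. Hence $w$
vanishes on $\{\varphi<\varphi(P)\}$. Since $g\le g'$, at $P$ we have
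$|\varphi_t|<1=|{\rm d}_x\varphi|_{g'}\le|{\rm d}_x\varphi|_g$. Proposition
\ref{HJT} gives $P\notin\supp w$, a contradiction.
\end{proof}

\section{Inverse problem}

\subsection{Records}
The {\it record} of a field $y\in\vec L_2(\Omega)$ is the linear functional
$$u_y(f):=(e^f(0),y),\qquad f\in{\cal M}.$$
The name comes from (\ref{dual}): if $y=E(0)$ for a free wave, then $u_y$ is
the trace $\frac12\,\nu\wedge H$ that this wave leaves on the boundary.

\begin{lemma}\label{records}
A linear functional $u$ on ${\cal M}$ is a record if and only if, for some
constant $C$,
\begin{equation}\label{test}
|u(f)|^2\le C\,|\langle Rf,f\rangle|\qquad\text{for all } f\in{\cal M}.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{Blago}), the inequality says that $e^f(0)\mapsto u(f)$ is a well
defined bounded functional on a linear subspace of $\vec L_2(\Omega)$. By the
Riesz theorem, such functionals are exactly the products with fields
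$y\in\vec L_2(\Omega)$.
\end{proof}

\subsection{Arrival times}
Let $\sigma\subset\Gamma$ be open. We say that a record $u$ {\it vanishes} on
$\sigma\times(-\xi,\xi)$ if $u(f)=0$ for all $f\in{\cal M}$ supported in this
set. The {\it arrival time} of $u$ at $\gamma\in\Gamma$ is
$$a_u(\gamma):=\sup\big\{\xi\in[0,T]\,\big|\,u\text{ vanishes on }
\sigma\times(-\xi,\xi)\text{ for some open }\sigma\ni\gamma\big\}.$$

\begin{lemma}\label{arrival}
Let $u$ be the record of $y\in\vec L_2(\Omega)$. Extend $y$ to $N$ by zero,
and let $K\subset\Omega$ be the support of the distribution $\curl y$ on $N$.
Then $a_u=r_K$.
\end{lemma}

\begin{proof}
{\it The inequality $a_u\ge r_K$.} Let $0<\xi<r_K(\gamma)$. Take an open
$\sigma\ni\gamma$ with $d(\sigma,K)>\xi$, and let $f\in{\cal M}$ be supported
in $\sigma\times(-\xi,\xi)$. We have $e^f(0)=\curl z$ with
$z:=\int_{-T}^0h^f\,dt$. By (\ref{speed}), the support of $z$ is disjoint
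from $K$. Extend $z$ smoothly to $N$, keeping this property. Then
$u(f)=\int_Ny\cdot\curl z=0$. Thus $a_u(\gamma)\ge\xi$.
\smallskip

{\it The inequality $a_u\le r_K$.} Let $u$ vanish on
$\sigma\times(-\xi,\xi)$, where $\gamma\in\sigma$ and $0<\xi\le T$. We must
show that $d(\gamma,K)\ge\xi$.

Choose $y_n\in C_0^\infty(\inter\Omega)$ converging to $y$ in
$\vec L_2(\Omega)$. Let $\{E_n,H_n\}$ be the free waves with $E_n(0)=y_n$,
extended to $N$ by zero. By conservation of energy, they converge in
$C([-T,T];\vec L_2(N))$ to a pair $\{E,H\}$ with $E(0)=y$ and $H(0)=0$. Let
$z$ be a test field on $N\times(-T,T)$, and let $f\in{\cal M}$ be the odd
part of $z_\theta$. By (\ref{Green}), the oddness of $H_n$, and (\ref{dual}),
we have, in the sense of distributions,
\begin{align*}
(\partial_tH_n+\curl E_n)[z]&=-\langle\nu\wedge E_n,z_\theta\rangle=0,\\
(\partial_tE_n-\curl H_n)[z]&=\langle\nu\wedge H_n,z_\theta\rangle
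=2\,(e^f(0),y_n)\ \longrightarrow\ 2\,u(f).
\end{align*}
Let $M:=N\setminus(\Gamma\setminus\sigma)$, so that $\sigma$ is a window
between the interior and the exterior of $\Omega$. If $z$ is supported in
$M\times(-\xi,\xi)$, then $u(f)=0$. Therefore
\begin{equation}\label{across}
H_t=-\curl E\ \text{ in } N\times(-T,T),\qquad
E_t=\curl H\ \text{ in } M\times(-\xi,\xi).
\end{equation}
The first equation and $H(0)=0$ give $\dv H=0$, so $H_{tt}=\Delta H$ in
$M\times(-\xi,\xi)$. Apply Lemma \ref{cone} with $U=N\setminus\Omega$ and let
$p\to\gamma$. We find that $H=0$ for $|t|+d_M(x,\gamma)<\xi$.

For $x\in\inter\Omega$ we have $d_M(x,\gamma)\le d(x,\gamma)$. Indeed, a curve
from $\gamma$ to $x$ in $\Omega$ can be pushed off $\Gamma$, except for its
starting point, with an arbitrarily small increase in length. Also, $H=0$
outside $\Omega$, and $\Gamma$ has measure zero. So, whenever $x\in\Omega$ and
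$d(x,\gamma)<\xi$, the field $H$ vanishes almost everywhere in a neighborhood
of $(x,0)$ in $N\times{\mathbb R}$. By the first equation in (\ref{across}),
$\curl E=0$ there. Since $E$ is continuous in $t$, we get $\curl y=0$ near
$x$, that is, $x\notin K$.
\end{proof}

Every nonempty open subset of $\Omega$ contains the support of a field
$y\in C_0^\infty(\inter\Omega)$ with $\curl y\not\equiv0$. So Lemma
\ref{arrival} shows that {\it the arrival times of all records form a rich
family}.

\subsection{Reconstruction}
Given $R^{2T}$, proceed as follows.
\smallskip

\noindent{\bf Step 1}\quad Take the linear functionals $u$ on ${\cal M}$ that
satisfy (\ref{test}), and let ${\cal A}$ be the family of their arrival
times. By Lemmas \ref{records} and \ref{arrival}, this family is rich.
\smallskip

\noindent{\bf Step 2}\quad Collect the maximal elements of the sets
${\cal A}^s$, $0\le s<T$. By Lemma \ref{maximal}, they form the set
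$\widetilde\Omega^T$.
\smallskip

\noindent{\bf Step 3}\quad Equip this set with the topology, the smooth
structure, and the metric $\widetilde g$ described in the proof of Lemma
\ref{copy}.
\smallskip

The map $x\mapsto r_x$ is an isometry of $(\Omega^T,g)$ onto the resulting
manifold. It sends $\gamma\in\Gamma$ to the only element of
$\widetilde\Omega^T$ that vanishes at $\gamma$. Two manifolds with the same
data give the same $(\widetilde\Omega^T,\widetilde g)$, so their layers are
related by an isometry that fixes $\Gamma$ pointwise. This proves Theorem
\ref{main}.

The data entered only through (\ref{test}), where the value of the constant
plays no role. So we have proved somewhat more.

\begin{corollary}\label{equiv}
Let two manifolds have a common boundary $\Gamma$. Suppose that, for some
$C\ge1$,
$$C^{-1}|\langle R_1f,f\rangle_1|\le|\langle R_2f,f\rangle_2|\le
C\,|\langle R_1f,f\rangle_1|\qquad\text{for all } f\in{\cal M},$$
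where each form is computed in its own manifold. Then $\Omega_1^T$ and
$\Omega_2^T$ are isometric.
\end{corollary}

Finally, we check that the metric on $\Gamma$, and with it the product
$\langle\cdot\,,\cdot\rangle$, need not be given in advance. The analogous
fact for wave equations is well known (see, e.g., \cite{KOP}). Let $f\ne0$ be
a control supported in $\Gamma\times(0,T)$, and let $\gamma\in\Gamma$.
Consider those $\xi\le T$ for which $f$ and $Rf$ both vanish on
$\sigma\times(-\xi,\xi)$ for some open $\sigma\ni\gamma$. By (\ref{speed}),
they include all $\xi<\min\{b_f(\gamma),T\}$. Conversely, for any such $\xi$,
formula (\ref{Green}) shows that $\{e^f,h^f\}$, extended by zero, solves the
Maxwell equations in $M\times(-\xi,\xi)$, with $M$ as in (\ref{across}). It
vanishes for $t\le0$ and so is divergence-free. As above, Lemma \ref{cone}
gives $e^f=0$ for $|t|+d(x,\gamma)<\xi$, whence $\xi\le b_f(\gamma)$. Thus $R$
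determines $\min\{b_f(\gamma),T\}$. Shrinking $\supp f$ to a point
$(\gamma',0)$, we obtain $\min\{d(\gamma,\gamma'),T\}$ for all
$\gamma,\gamma'\in\Gamma$. This gives the metric on $\Gamma$, because
$|\dot c(0)|=\lim_{s\to0}d(c(s),c(0))/|s|$ for every smooth curve $c$ in
$\Gamma$.

\end{document}
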